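\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ap}{\mathfrak a}
\newcommand{\ee}{\textup{\textbf{(E)}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopy invariance of non-stable $K_1$-functors: a short proof]
{A short proof of the homotopy invariance of non-stable $K_1$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field, and let $G$ be a reductive $k$-group all of whose non-trivial semisimple normal subgroups
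contain $(\Gm)^2$. By a theorem of A. Stavrova, the non-stable $K_1$-functor of $G$ satisfies
$K_1^G(k[X_1,\ldots,X_n])=K_1^G(k)$. We give a short proof that treats all groups and all fields at once.
Its main step attaches a product of subgroups of the loop group to each alcove of the affine root system, and
shows by the rank one Gauss decomposition that adjacent alcoves give the same product. We also recover Stavrova's
$\PP^1$-gluing theorem, and the equality $K_1^G(R[X])=K_1^G(R)$ for regular algebras $R$ over a perfect field $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive group scheme over a commutative ring $A$, and let $R$ be a commutative $A$-algebra.
The $R$-points of the unipotent radicals of two opposite parabolic subgroups generate a subgroup of $G(R)$.
Under the isotropy condition \ee{} recalled in \S\ref{ssec:eldef}, V. Petrov and A. Stavrova~\cite{PS} showed that
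this construction gives a canonical normal subgroup $E(R)$, the elementary subgroup. The quotient
$K_1^G(R)=G(R)/E(R)$ is the non-stable $K_1$-functor of $G$. Its homotopy invariance was established by
Stavrova in~\cite{St14}. The purpose of this paper is to give a simpler proof.

The central step is the following statement of Horrocks type.

\begin{thm}\label{th:horrocks}
Let $A$ be a commutative ring, and let $G$ be a reductive group scheme over $A$ satisfying \ee. Then, inside
$G\bigl(A((X^{-1}))\bigr)$,
$$
G(A[X])\ \cap\ E\bigl(A((X^{-1}))\bigr)\,G\bigl(A[[X^{-1}]]\bigr)=G(A)\,E(A[X]).
$$
\end{thm}

It contains the $\PP^1$-gluing theorem~\cite[Theorem 1.1]{St14}; see Corollary~\ref{cor:P1}. That theorem goes back
to A. Suslin~\cite{Sus} for $\GL_l$, $l\ge 3$, and to E. Abe~\cite{Abe} for most Chevalley groups. A passage from Laurent
polynomials to Laurent series is made in~\cite[\S 3]{St16}, so it is the proof of Theorem~\ref{th:horrocks}, and not
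its statement, that we regard as new. From it we deduce the main theorem of~\cite{St14}.

\begin{thm}[{\cite[Theorem 1.2]{St14}}]\label{th:main}
Let $k$ be any field, and let $G$ be a reductive $k$-group whose non-trivial semisimple normal subgroups all contain
$(\Gm)^2$. Then for every $n\ge 1$
$$
G(k[X_1,\ldots,X_n])=G(k)\,E(k[X_1,\ldots,X_n]).
$$
Equivalently, $K_1^G(k)\to K_1^G(k[X_1,\ldots,X_n])$ is an isomorphism.
\end{thm}

To our knowledge, the only earlier proof in this generality is the original one, on which the later
extensions~\cite{St16,St22} rely. Its core~\cite[\S 5]{St14} is the equality
$E(A[X,X^{-1}])=E(A[X])E(A[X^{-1}])E(A[X])$ for a local ring $A$. This is obtained by showing that the right-hand side
is stable under conjugation by a certain cocharacter evaluated at $X$, which takes long separate commutator computations
in root systems of types $A_2$, $B_2$, $G_2$ and $BC_2$. A second decomposition is then proved for a congruence subgroup.
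The argument also uses a reduction to simply connected absolutely almost simple groups, the theorem of C. Soul\'e and
B. Margaux~\cite{Sou,M} on $G(k[X])$, and a theorem of Ph. Gille~\cite[Th\'eor\`eme 5.8]{Gil} on $K_1^G(k(X))$.

We keep from~\cite{St14} the idea of a threefold product, and change it in two ways. First, we let the product
depend on an alcove and move the alcove across one wall at a time, whereas conjugation by a cocharacter crosses many walls at once.
All the commutator computations are then replaced by one identity, \eqref{eq:identity} below. Second, we take
for the middle factor an open subgroup of $G(A[[X^{-1}]])$. Theorem~\ref{th:horrocks} can then be read off from the
decomposition, with no reduction modulo the maximal ideal. The other ingredients listed above are not needed either;
in particular, the case $n=1$ is proved here as well. Besides the structure theory of reductive groups,
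including the Gauss and Cartan decompositions, the proof of Theorem~\ref{th:main} uses only the normality of $E$ and
the local-global principle of~\cite{PS}. Both are also inputs of~\cite{St14}.

Several of our tools have precedents. Deducing a triangular factorization from the same factorization in smaller rank is
the method of O. Tavgen'~\cite{Tav}, applied to the Gauss decomposition by A. Smolensky, B. Sury and
N. Vavilov~\cite{SSV}. For Kac--Moody groups over fields, Gauss decompositions were obtained by J. Morita and
E. Plotkin; see~\cite{MP}. Affine root subgroups and the groups $N_p$ below come from Bruhat--Tits theory~\cite{BrT}.
Lemma~\ref{lem:H}, which makes the method work over a local ring, is close in spirit to the generation results for
$2$-spherical Kac--Moody groups; see~\cite{MM} and the references there. The induction on $n$ is that of
D. Quillen~\cite{Q} and Suslin~\cite{Sus}.

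For completeness, we also prove the extension to regular rings.

\begin{thm}[{\cite[Theorem 1.3]{St14}}]\label{th:regular}
Let $k$ and $G$ be as in Theorem~\ref{th:main}, with $k$ perfect. Then $K_1^G(R)\to K_1^G(R[X])$ is an isomorphism
for every regular $k$-algebra $R$.
\end{thm}

Here, as in~\cite{St14}, we follow T. Vorst~\cite{Vo} and use the theorems of H. Lindel and D. Popescu. No result
of~\cite{St14} is used in any of our proofs.

\section{Elementary subgroup and relative roots}

All rings are commutative and unital. We write $[x,y]=xyx^{-1}y^{-1}$.

\subsection{Normality and the local-global principle}\label{ssec:eldef}

Let $G$ be a reductive group scheme over a ring $A$. A parabolic subgroup of $G$ is \emph{strictly proper} if its
geometric fibres contain no almost simple factor of the corresponding fibres of $G$.

\begin{defn}
The group $G$ satisfies \ee{} if it has a strictly proper parabolic subgroup and, for each maximal ideal $\mm$ of $A$,
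all non-trivial semisimple normal subgroups of $G_{A_\mm}$ contain $(\Gm)^2$.
\end{defn}

This condition is stable under base change. Over a field it is the hypothesis of Theorem~\ref{th:main}.

\begin{thm}[{\cite[Theorem 1, Lemma 17]{PS}}]\label{th:PS}
Assume that $G$ satisfies \ee.

(i) Let $R$ be an $A$-algebra. The group $E(R)$ generated by the $R$-points of the unipotent radicals of two opposite strictly
proper parabolic subgroups of $G_R$ does not depend on their choice, and is normal in $G(R)$.

(ii) Let $g\in G(A[X])$ and $g(0)=1$. If the image of $g$ lies in $E(A_\mm[X])$ for each maximal ideal $\mm$ of $A$,
then $g\in E(A[X])$.
\end{thm}

An element of $G(R)E(R[X_1,\ldots,X_n])$ with value $1$ at the origin lies in $E(R[X_1,\ldots,X_n])$. Hence (ii), applied
to $g(0)^{-1}g$, says that membership in $G(A)E(A[X])$ can be checked over the rings $A_\mm$.

\subsection{Root subschemes over a local ring}\label{ssec:roots}

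Until the end of \S\ref{sec:decomp}, the ring $A$ is \textbf{local} and $G$ satisfies \ee. Let $S$ be a maximal split torus of
$G$, and put $L=\Cent_G(S)$. The non-zero weights of $S$ on $\Lie(G)$ form a root system $\Phi$, possibly
non-reduced~\cite[Exp. XXVI, \S 7]{SGA}. By \ee, its irreducible components have rank $\ge 2$.
We fix a set of positive roots, and a scalar product invariant under the Weyl group $W$. The weight modules
$V_\alpha=\Lie(G)_\alpha$ are free over $A$. Throughout, terms indexed by non-roots are to be omitted.

We recall three standard facts. The first two are in~\cite[Theorem 2, Lemmas 6 and 9]{PS}
and~\cite[Exp. XXVI, 4.3.6]{SGA}; see also~\cite[\S\S 5--6]{StS}. For the third, see~\cite[Exp. XXVI, 5.1, 6.1, 7.4]{SGA}.
Here $R$ is any $A$-algebra.

\smallskip
(R1) For $\alpha\in\Phi$ there is a closed embedding $x_\alpha$ of the affine space of $V_\alpha$ into $G$, with
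$x_\alpha(0)=1$ and $s\,x_\alpha(v)s^{-1}=x_\alpha(\alpha(s)v)$ for $s\in S(R)$. One has
\begin{align}
x_\alpha(v)x_\alpha(v')&=x_\alpha(v+v')\,x_{2\alpha}\bigl(\psi_\alpha(v,v')\bigr),\label{eq:sum}\\
[x_\alpha(v),x_\beta(v')]&=\prod_{i,j\ge 1}x_{i\alpha+j\beta}\bigl(\varphi_{\alpha\beta ij}(v,v')\bigr)
\qquad(\beta\notin\QQ\alpha),\label{eq:chev}
\end{align}
where $\psi_\alpha$ and $\varphi_{\alpha\beta ij}$ are polynomial maps, the latter of bidegree $(i,j)$. The sets
$U_\alpha(R)=x_\alpha(V_\alpha\otimes R)\,x_{2\alpha}(V_{2\alpha}\otimes R)$ are subgroups. They are normalized by $L(R)$,
and are permuted by the normalizer of $S$ in $G(A)$ according to its action on $\Phi$. By~\eqref{eq:chev},
\begin{equation}\label{eq:comm}
[U_\alpha(R),U_\beta(R)]\subseteq\langle U_{i\alpha+j\beta}(R):\ i,j\ge 1\rangle\qquad(\beta\notin\QQ\alpha).
\end{equation}

(R2) The group $E(R)$ is generated by the $U_\alpha(R)$, $\alpha\in\Phi$. For a suitable order of the factors, the map
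$$
\bigl((v_\alpha)_{\alpha\in\Phi},\,l\bigr)\mapsto\prod_{\alpha<0}x_\alpha(v_\alpha)\cdot l\cdot\prod_{\alpha>0}x_\alpha(v_\alpha),
\qquad l\in L,
$$
is an isomorphism onto an open subscheme $\Omega$ of $G$, the big cell.

(R3) For $\alpha\in\Phi$, let $G_\alpha$ be the reductive subgroup of $G$ containing $L$ with relative root system
$\Phi\cap\ZZ\alpha$; thus $G_\alpha=G_{-\alpha}$. The group $G_\alpha(A)$ contains an element that normalizes $S$ and induces
the reflection $s_\alpha$, and it has the Gauss decomposition
$$
G_\alpha(A)=L(A)\,U_\alpha(A)\,U_{-\alpha}(A)\,U_\alpha(A).
$$
In particular, $s_\alpha$ has a representative in $U_{-\alpha}(A)U_\alpha(A)U_{-\alpha}(A)$, and each element of $W$ has a
representative in $E(A)$.

\subsection{Generation lemma for root subgroups}

Apart from Theorem~\ref{th:PS}, the rank hypothesis enters only through the next lemma. It is a variant
of~\cite[Lemma 11]{PS}. The use of a Weyl element in its proof is familiar from the theory of Moufang polygons~\cite[Ch. 6]{TW}.

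Let $\alpha\in\Phi$. Since the component of $\alpha$ has rank $\ge 2$, there are roots $\beta\notin\QQ\alpha$ with
$(\alpha,\beta)>0$. We call those of maximal length among them the \emph{partners} of $\alpha$.

\begin{lem}\label{lem:gen}
Let $\beta$ be a partner of $\alpha$, and put $m=\langle\alpha,\beta^\vee\rangle$ and $\gamma=s_\beta\alpha=\alpha-m\beta$.

(i) One has $m\in\{1,2\}$. If $2\alpha\in\Phi$, then $m=1$.

(ii) Let $\Sigma$ be the set of roots $i\beta+j\gamma\notin\QQ\alpha$ with integers $i,j\ge 0$. Then
$U_\alpha(R)\subseteq\langle U_\delta(R):\delta\in\Sigma\rangle$ for every $A$-algebra $R$.
\end{lem}

\begin{proof}
(i) The Cartan integer of two non-proportional roots is at most $3$. If $m=3$, then $\alpha$ is long and $\beta$ is short
in a system of type $G_2$. This is impossible, because that system has a long root at the angle $\pi/3$ to $\alpha$.
If $2\alpha\in\Phi$, then $2m=\langle 2\alpha,\beta^\vee\rangle\le 3$.

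(ii) For $i,j\ge 1$ the vector $i\alpha+j\beta$ is longer than $\beta$, lies outside $\QQ\alpha$, and has positive scalar
product with $\alpha$. So it is not a root. Applying $s_\beta$, we get
\begin{equation}\label{eq:noroot}
i\gamma-j\beta\notin\Phi\qquad\text{for all }i,j\ge 1.
\end{equation}
By (R3), $s_\beta$ is represented by $w=u_1u_2u_3$ with $u_1,u_3\in U_{-\beta}(A)$ and $u_2\in U_\beta(A)$. Let
$z\in U_\alpha(R)$. The element $y=w^{-1}zw\in U_\gamma(R)$ commutes with $u_3$, by~\eqref{eq:comm} and~\eqref{eq:noroot}.
Hence $u_1^{-1}zu_1=u_2yu_2^{-1}$, that is,
\begin{equation}\label{eq:identity}
z=[z,u_1^{-1}]\cdot u_2\,y\,u_2^{-1}.
\end{equation}
We have $\beta,\gamma\in\Sigma$. By~\eqref{eq:comm}, the commutator in~\eqref{eq:identity} involves only roots
$i\alpha-j\beta=i\gamma+(im-j)\beta$ with $i,j\ge 1$. For such a root $im-j\ge 0$ by~\eqref{eq:noroot}, so it also lies in $\Sigma$.
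\end{proof}

\section{Decomposition over Laurent series}\label{sec:decomp}

\subsection{The decomposition theorem}

Recall that $A$ is local and $G$ satisfies \ee. Put $F=A((X^{-1}))$ and $\OO=A[[X^{-1}]]$. In this section we prove the
following result.

\begin{thm}\label{th:decomp}
One has $E(F)\,G(\OO)=E(A[X])\,G(\OO)\,E(A[X])$.
\end{thm}

The plan is as follows. To each point $p$ of the space $\ap=X_*(S)\otimes\QQ$ we attach two subgroups $H_p$ and $N_p$ of $G(F)$.
For $p$ near the origin, they lie in $E(A[X])$ and in $G(\OO)$ respectively. Lemmas~\ref{lem:H} and~\ref{lem:N} control how they
change when $p$ crosses a wall, and Lemma~\ref{lem:Z} shows that the set $L(A)H_pN_pH_p$ does not change at all.
This set is therefore stable under left multiplication by all the groups $H_p$, and these generate a dense subgroup of $E(F)$.

\subsection{The setting}

Let $F'=\bigcup_{r\ge 1}A((X^{-1/r}))$ and $\OO'=\bigcup_{r\ge 1}A[[X^{-1/r}]]$. The ring $\OO'$ is local. For $g\in G(\OO')$ we denote
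by $g(\infty)\in G(A)$ its image under the constant term homomorphism $\OO'\to A$.

Given $p\in\ap$, choose $r\ge 1$ with $rp\in X_*(S)$, and let $\tau_p$ be the conjugation by $(rp)(X^{1/r})$ on $G(F')$.
It does not depend on $r$, it fixes $L(F')$ pointwise, and
\begin{equation}\label{eq:tau}
\tau_p(x_\alpha(v))=x_\alpha(X^{\alpha(p)}v).
\end{equation}

An \emph{affine root} is a function $a=\alpha+n$ on $\ap$, where $\alpha\in\Phi$ and $n\in\ZZ$. Its zero set is a \emph{wall}.
Two affine roots are \emph{parallel} if their linear parts are proportional. A point is \emph{generic} if it lies on no wall.
For $a=\alpha+n$ put
$$
U_a=x_\alpha(X^nV_\alpha)\,x_{2\alpha}(X^{2n}V_{2\alpha})\subseteq E(A[X,X^{-1}]).
$$
If $a(p)=0$, then $\tau_p(U_a)=U_\alpha(A)$. Hence $U_a$ is a group normalized by $L(A)$. It contains $U_{2a}$ if $2a$ is an
affine root. By (R2) and~\eqref{eq:sum}, the groups $U_a$ generate $E(A[X,X^{-1}])$.

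Non-parallel affine roots $a,b$ have a common zero $p$. Applying $\tau_p^{-1}$ to~\eqref{eq:comm}, we obtain
\begin{equation}\label{eq:affcomm}
[U_a,U_b]\subseteq\langle U_{ia+jb}:\ i,j\ge 1\rangle .
\end{equation}
In the same way, the Gauss decompositions of $G_\alpha(A)=G_{-\alpha}(A)$ give, for every affine root $a$,
\begin{equation}\label{eq:braid}
L(A)\,U_a\,U_{-a}\,U_a=L(A)\,U_{-a}\,U_a\,U_{-a}.
\end{equation}

\begin{defn}
For $p\in\ap$ we set
\begin{align*}
H_p&=\langle U_a:\ a(p)>0\rangle,\\
N_p&=\{g\in G(F):\ \tau_p(g)\in G(\OO'),\ \tau_p(g)(\infty)=1\}.
\end{align*}
\end{defn}

\subsection{The groups $H_p$ and $N_p$}

\begin{lem}\label{lem:H}
Assume that $p$ lies on exactly one wall, and let $a$ be an affine root with $a(p)=0$. Then $U_a$ normalizes $H_p$.
\end{lem}

\begin{proof}
Let $H'$ be generated by the groups $U_b$ such that $b(p)>0$ and $b$ is not parallel to $a$. By~\eqref{eq:affcomm}, $U_a$ normalizes $H'$.
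We show that $H'=H_p$. So let $c=\alpha+n$ be parallel to $a$, with $c(p)>0$; we must prove that $U_c\subseteq H'$.
Let $\alpha_0$ be the linear part of $a$, so that $\alpha_0(p)\in\ZZ$. Take a partner $\beta$ of $\alpha$, and let $m$ be
as in Lemma~\ref{lem:gen}.

We first note that $c(p)\ge m/2$. If $\alpha(p)\in\ZZ$, then $c(p)\ge 1$ and $m\le 2$. Otherwise $\alpha_0=\pm2\alpha$, and then
$c(p)\ge 1/2$ and $m=1$.

Next, $\beta'=-s_{\alpha_0}\beta$ is also a partner of $\alpha$, with the same $m$. Since $\beta+\beta'\in\ZZ\alpha_0$, the
sum $\beta(p)+\beta'(p)$ is an integer, so one of its two terms has fractional part at most $1/2$. After replacing $\beta$
by $\beta'$ if necessary, we find an affine root $b$ with linear part $\beta$ and $0\le b(p)\le 1/2$.

Now $d=c-mb$ is an affine root with linear part $\gamma=s_\beta\alpha$, and $d(p)\ge 0$. Neither $b$ nor $d$ is parallel
to $a$, and $p$ lies on only one wall. Hence $b(p)>0$ and $d(p)>0$. Let $p'$ be a common zero of $b$ and $d$, and apply
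$\tau_{p'}^{-1}$ to Lemma~\ref{lem:gen}~(ii) with $R=A$. We see that $U_c$ lies in the group generated by the $U_{ib+jd}$,
where $i,j\ge 0$ and $ib+jd$ is an affine root not parallel to $a$. All these affine roots are positive at $p$, so $U_c\subseteq H'$.
\end{proof}

For $0\ne v\in V_\alpha\otimes F$, let $\deg v$ be the largest exponent of $X$ occurring in $v$.

\begin{lem}\label{lem:N}
Let $p\in\ap$.

(i) If $a(p)=0$, then $U_a$ normalizes $N_p$.

(ii) The group $N_p$ is generated by the elements $l\in L(\OO)$ with $l(\infty)=1$, and the elements $x_\alpha(v)$ with
$\alpha\in\Phi$, $0\neq v\in V_\alpha\otimes F$ and $\alpha(p)+\deg v<0$.
\end{lem}

\begin{proof}
Part (i) holds because $\tau_p(U_a)\subseteq G(A)$. The elements listed in (ii) lie in $N_p$ by~\eqref{eq:tau}.
Conversely, let $g\in N_p$. The morphism $\tau_p(g)\colon\Spec\OO'\to G$ sends the closed point into $\Omega$, so
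$\tau_p(g)\in\Omega(\OO')$. Hence $g\in\Omega(F')$. As $F'$ is an integral extension of $F$, the map $\Spec F'\to\Spec F$
is surjective, and so $g\in\Omega(F)$. Let $v_\alpha\in V_\alpha\otimes F$ and $l\in L(F)$ be the coordinates of $g$ given by (R2).
The coordinates of $\tau_p(g)$ are $X^{\alpha(p)}v_\alpha$ and $l$. They are defined over $\OO'$, and their constant terms are
$0$ and $1$ respectively. Thus all non-trivial factors of $g$ are among the listed elements.
\end{proof}

\subsection{Main lemma and proof of the decomposition theorem}

\begin{lem}\label{lem:Z}
The set $Z_q=L(A)\,H_q\,N_q\,H_q$ is the same for all generic points $q\in\ap$.
\end{lem}

\begin{proof}
The groups $H_q$ and $N_q$ depend only on the signs of the affine roots at $q$; for $N_q$ this follows from Lemma~\ref{lem:N}~(ii).
The family of walls is locally finite. So, after a small displacement of one endpoint, the segment between two
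generic points meets finitely many walls, at distinct points. It is therefore enough to compare generic points $q$, $q'$ such
that the segment $[q,q']$ meets exactly one wall, say at $p$.

The affine roots vanishing at $p$ are $\pm a$ and possibly $\pm 2a$, for some $a$ with $a(q)>0>a(q')$. Every other affine
root has the same sign at $q$, $p$ and $q'$. We claim that
\begin{equation}\label{eq:cross}
H_q=U_aH_p,\qquad N_q=U_{-a}N_p.
\end{equation}
The right-hand sides are groups by Lemmas~\ref{lem:H} and~\ref{lem:N}~(i). This gives the first equality. By
Lemma~\ref{lem:N}~(ii), we have $U_{-a}N_p\subseteq N_q$, and each generator of $N_q$ is a generator of $N_p$, except for the
$x_\alpha(v)$ with $\alpha+\deg v\in\{-a,-2a\}$. For such an element, let $X^nv_n$ be the leading term of $v$, and put
$u=x_\alpha(X^nv_n)\in U_{-a}$. Both $\tau_p(x_\alpha(v))=x_\alpha(X^{-n}v)$ and $\tau_p(u)$ lie in $G(\OO)$ and take the value
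$x_\alpha(v_n)$ at $\infty$. Hence $x_\alpha(v)\in uN_p$, which proves~\eqref{eq:cross}.

Since $U_a$ and $U_{-a}$ normalize both $H_p$ and $N_p$, it follows that
$$
Z_q=L(A)\,U_a\,U_{-a}\,U_a\cdot H_pN_pH_p .
$$
The same formula holds for $Z_{q'}$, with $a$ replaced by $-a$. So $Z_q=Z_{q'}$ by~\eqref{eq:braid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decomp}]
Let $Z$ be the common value of the sets $Z_q$. Since $L(A)$ normalizes $H_q$, we have $H_qZ=Z$ for every generic $q$.
Each affine root is positive at some generic point, and therefore
$$
E(A[X,X^{-1}])\,Z=Z.
$$
Now choose a generic $q$ with $|\alpha(q)|<1$ for all $\alpha\in\Phi$. Then $H_q\subseteq E(A[X])$. Moreover,
$N_0\subseteq N_q\subseteq G(\OO)$ by Lemma~\ref{lem:N}~(ii), where $N_0$ is the kernel of $G(\OO)\to G(A)$.
As $G(A)$ normalizes $E(A[X])$, we obtain
\begin{equation}\label{eq:sandwich}
E(A[X,X^{-1}])\,N_0\subseteq Z\subseteq E(A[X])\,G(\OO)\,E(A[X]).
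\end{equation}

Give $F$ the ring topology in which the sets $X^{-n}\OO$ form a basis of neighbourhoods of $0$. Then $G(F)$ is a topological group,
the maps $x_\alpha$ are continuous, and $N_0$ is open. Since $A[X,X^{-1}]$ is dense in $F$, the group $E(A[X,X^{-1}])$ is
dense in $E(F)$. Thus $E(F)N_0=E(A[X,X^{-1}])N_0$. Multiplying~\eqref{eq:sandwich} on the right by $G(A)$, and using
$G(\OO)=N_0G(A)$, we get
$$
E(F)\,G(\OO)\subseteq E(A[X])\,G(\OO)\,E(A[X]).
$$
The opposite inclusion holds because $E(F)$ is normal in $G(F)$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Horrocks theorem and $\PP^1$-gluing}

\begin{proof}[Proof of Theorem~\ref{th:horrocks}]
The inclusion $\supseteq$ is clear. Let $g$ belong to the left-hand side. Its image in $G(A_\mm[X])$ satisfies the same
hypothesis over $A_\mm$, so by Theorem~\ref{th:PS}~(ii) we may assume that $A$ is local. By Theorem~\ref{th:decomp}, $g=e_1he_2$
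with $e_1,e_2\in E(A[X])$ and $h\in G(A[[X^{-1}]])$. Then
$$
h=e_1^{-1}ge_2^{-1}\in G(A[X])\cap G(A[[X^{-1}]])=G(A),
$$
and hence $g\in G(A)E(A[X])$.
\end{proof}

\begin{cor}[{\cite[Theorem 1.1]{St14}}]\label{cor:P1}
Let $A$ and $G$ be as in Theorem~\ref{th:horrocks}. If a class in $K_1^G(A[X])$ and a class in $K_1^G(A[X^{-1}])$ have the same image
in $K_1^G(A[X,X^{-1}])$, then they come from a unique common class in $K_1^G(A)$.
\end{cor}

\begin{proof}
The first class comes from $K_1^G(A)$ by Theorem~\ref{th:horrocks}. So does the second, by the symmetry between $X$ and $X^{-1}$.
Evaluation at $X=1$ shows that the two preimages are unique and equal.
\end{proof}

\subsection{Polynomial rings over a field}

We use the Cartan decomposition: if $G$ is a reductive group over a field $k$ and $S$ is a maximal split $k$-torus of $G$, then
\begin{equation}\label{eq:cartan}
G\bigl(k((X^{-1}))\bigr)=\bigcup_{\lambda\in X_*(S)}G(k[[X^{-1}]])\,\lambda(X)\,G(k[[X^{-1}]]).
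\end{equation}
A short proof, valid for every field $k$, is given in~\cite[Theorem 1.3 and Remark 3.5]{AHH}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We argue by induction on $n$, for all $k$ and $G$ simultaneously.

Let $n=1$, and take $g\in G(k[X])$ with $g(0)=1$. A morphism from the affine line to the torus $G/[G,G]$ is constant, so
$g\in[G,G](k[X])$. We may therefore assume that $G$ is semisimple and non-trivial. By~\eqref{eq:cartan}, $g=h_1\lambda(X)h_2$
with $h_1,h_2\in G(k[[X^{-1}]])$ and $\lambda\in X_*(S)$.

Put $r=|W|\ge 2$. We claim that
\begin{equation}\label{eq:power}
\lambda(s)^r\in E(R)\qquad\text{for every $k$-algebra $R$ and every $s\in R^\times$.}
\end{equation}
Indeed, each $w\in W$ is represented in $E(k)$, so $(w\lambda)(s)$ and $\lambda(s)$ have the same class in $K_1^G(R)$. On the other
hand, $\sum_{w\in W}w\lambda$ is $W$-invariant, and hence zero because $G$ is semisimple. This gives~\eqref{eq:power}.

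Let $A=k[Y]$ and $f=X^r+(Y-1)X\in A[X]$. Since $f/X^r$ is a unit of $A[[X^{-1}]]$, the substitution $X\mapsto f$ defines a
homomorphism $k((X^{-1}))\to A((X^{-1}))$ that maps $k[[X^{-1}]]$ into $A[[X^{-1}]]$. By~\eqref{eq:power} and the normality of $E$,
$$
g(f)=h_1(f)\,\lambda(X)^r\,\lambda(f/X^r)\,h_2(f)\in E\bigl(A((X^{-1}))\bigr)\,G(A[[X^{-1}]]).
$$
The element $g(f)\in G(A[X])$ equals $1$ at $X=0$, so it lies in $E(A[X])$ by Theorem~\ref{th:horrocks}. Setting $X=1$, we get
$g(Y)\in E(k[Y])$, as required.

Now let $n\ge 2$. Write $X=X_1$, $A=k[X_2,\ldots,X_n]$ and $K=k((X^{-1}))$. Take $g\in G(A[X])$, and put
$g_1=g(X,0,\ldots,0)\in G(k[X])$. The element $gg_1^{-1}$ equals $1$ at $X_2=\ldots=X_n=0$. Hence, by the induction
hypothesis for $G_K$,
$$
gg_1^{-1}\in E(K[X_2,\ldots,X_n])\subseteq E\bigl(A((X^{-1}))\bigr).
$$
Theorem~\ref{th:horrocks} gives $gg_1^{-1}\in G(A)E(A[X])$. Finally, $G(A)=G(k)E(A)$ and $g_1\in G(k)E(k[X])$ by the
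induction hypothesis for $G$. So $g\in G(k)E(A[X])$.
\end{proof}

\subsection{Regular rings}

Theorem~\ref{th:regular} requires a factorization lemma of the kind found in~\cite[Lemma 2.4]{Vo}
and~\cite[Lemma 3.4]{St14}. We derive it from Lemma~\ref{lem:gen} by the usual clearing of denominators.

\begin{lem}\label{lem:factor}
Let $k$ and $G$ be as in Theorem~\ref{th:main}. Let $B\subseteq R$ be $k$-algebras that are integral domains, and let
$0\ne h\in B$ satisfy $R=B+hR$. Then $E(R_h)=E(B_h)E(R)$.
\end{lem}

\begin{proof}
We use the notation of \S\ref{ssec:roots} with $A=k$. For $n\ge 0$, let $E_n$ be the group generated by all $x_\alpha(h^nv)$ with
$\alpha\in\Phi$ and $v\in V_\alpha\otimes R$. We claim that for any $z\in E(R_h)$ and $n\ge 0$ there is $n'$ such that
$zE_{n'}z^{-1}\subseteq E_n$.

It suffices to treat $z\in x_\delta(V_\delta\otimes R_h)$, $\delta\in\Phi$. By~\eqref{eq:chev}, there is $M\geq 0$ such that
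$z\,x_\varepsilon(h^Mv)z^{-1}\in E_n$ for all roots $\varepsilon\notin\QQ\delta$ and all $v\in V_\varepsilon\otimes R$. Now let
$\alpha\in\Phi\cap\QQ\delta$ and $v\in V_\alpha\otimes R$. In the notation of Lemma~\ref{lem:gen}, we can write
$x_\alpha(v)=\prod_ix_{\varepsilon_i}(v_i)$ with $\varepsilon_i\in\Sigma$ and $v_i\in V_{\varepsilon_i}\otimes R$.
Choose $p\in\ap$ with $\beta(p)=\gamma(p)=M$. Conjugating as in~\eqref{eq:tau}, we get an identity in $G(R[X])$, which
at $X=h$ reads
$$
x_\alpha(h^{(m+1)M}v)=\prod_ix_{\varepsilon_i}(h^{\varepsilon_i(p)}v_i).
$$
Here $\varepsilon_i\notin\QQ\delta$, $\varepsilon_i(p)\ge M$ and $m\le 2$. So the claim holds with $n'=3M$.

By the claim, the $E_n$ form a basis of neighbourhoods of $1$ for a group topology on $E(R_h)$. Give $R_h$ the ring topology
defined by the subgroups $h^nR$. The maps $x_\alpha\colon V_\alpha\otimes R_h\to E(R_h)$ are continuous at $0$. They are then
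continuous everywhere, by~\eqref{eq:sum} and the equality $\psi_\alpha(v,0)=0$. Since $R=B+h^nR$ for all $n$, the ring $B_h$
is dense in $R_h$. Hence $E(B_h)$ is dense in $E(R_h)$, and so it meets every coset of the open subgroup $E_0=E(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regular}]
We have to show that $G(R[X])=G(R)E(R[X])$. Take $g\in G(R[X])$ with $g(0)=1$.

Assume first that $R$ is a localization of a polynomial ring $C=k[Y_1,\ldots,Y_n]$. Then $g(sX)\in G(C[X])$ for some
$s\in C\cap R^\times$. By Theorem~\ref{th:main}, $g(sX)\in E(C[X])$. Substituting $X/s$ for $X$, we get $g\in E(R[X])$.

Next, let $R$ be essentially of finite type over $k$. We use induction on $\dim R$, and by Theorem~\ref{th:PS}~(ii) we may
assume that $R$ is local. If $R$ is a field, we apply Theorem~\ref{th:main} to $G_R$. Otherwise, since $k$ is perfect,
Lindel's theorem~\cite[Lemma and Proposition 2]{L} provides a $k$-subalgebra $B\subseteq R$, which is a localization of a polynomial
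ring over $k$, and a non-zero element $h\in B$ of the maximal ideal of $R$, such that $R=B+hR$ and $hR\cap B=hB$.
The last equality implies $B_h\cap R=B$. Since $\dim R_h<\dim R$, we have $g\in E(R_h[X])$. Lemma~\ref{lem:factor},
applied to $B[X]\subseteq R[X]$, gives $g=zy$ with $z\in E(B_h[X])$ and $y\in E(R[X])$. By the previous paragraph,
$$
z\in G(B_h[X])\cap G(R[X])=G(B[X])=G(B)E(B[X]).
$$
Hence $g\in G(R)E(R[X])$.

In general, $R$ is geometrically regular over the perfect field $k$. By Popescu's theorem~\cite{Po,Sw} it is a filtered direct
limit of smooth $k$-algebras. As $G$ is finitely presented, $g$ comes from one of them, and the previous case applies.
\end{proof}

\end{document}
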